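\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\tg}{\mathbf{t}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\born}{born}
\DeclareMathOperator{\polylog}{polylog}

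\title{Unique Games Are Hard on High Dimensional Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bafna, Hopkins, Kaufman, and Lovett gave a polynomial time algorithm for affine unique games on the higher order random walks of a strong high dimensional expander. Its guarantee decays with the stripped threshold rank of the walk. We show that no amount of spectral expansion yields a guarantee that is uniform over all walks. For all $\eps,\delta>0$ there is a canonical walk $N_k^j$ such that, for every $\gamma>0$, it is hard to distinguish unique games of value $1-\eps$ from unique games of value $\delta$ on this walk over two-sided $\gamma$-local-spectral expanders. The hardness is under randomized quasi-polynomial time reductions from 3SAT.

The proof does not use the Unique Games Conjecture as a black box. We build an outer verifier whose steps nearly commute, combine it with a gadget from OpenAI's recent proof of the conjecture, and realize the result as a simplicial complex. Soundness is shown by forcing a dishonest labeling into links of larger and larger faces.
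\end{abstract}

\section{Introduction}

A higher order random walk (HD-walk) moves between the faces of a simplicial complex by adding and deleting vertices. On a strong high dimensional expander (HDX), such a walk resembles the Johnson graph: its spectrum lies in a few narrow strips, and links account for its small non-expanding sets. Bafna, Hopkins, Kaufman, and Lovett \cite{BHKL} used this structure to approximate affine unique games on HD-walks. Their guarantee is governed by the \emph{stripped threshold rank} (ST-rank), the number of strips close to $1$. They also raised the question of what HDX can contribute to hardness of approximation.

Later work developed hypercontractivity on HDX \cite{BHKL2,GLL,Hop} and improved the algorithm \cite{BM}, and in September 2026 OpenAI announced a proof of Khot's Unique Games Conjecture \cite{Khot,OAI}. None of this determines whether unique games on HD-walks can be hard. The algorithms still degrade with the ST-rank, while the conjecture gives no control over the constraint graph. We prove that the full $(1-\eps,\delta)$ gap is hard on the class of graphs studied in \cite{BHKL}.

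\subsection{Contributions}

\paragraph{Hardness on HD-walks:} Our main result is a converse to the algorithm of \cite{BHKL}.

\begin{theorem}[Hardness (informal)]
For all $\eps,\delta>0$, distinguishing value $1-\eps$ from value $\delta$ is quasi-NP-hard for unique games on a fixed canonical walk over arbitrarily strong two-sided local-spectral expanders.
\end{theorem}

\paragraph{An outer verifier whose steps commute:} On a strong HDX, resampling one vertex almost commutes with resampling another. The smooth outer verifiers in the known reductions to 2-to-2 games \cite{KMS17,DKKMS} have no such property. We construct one that does, from flags of subspaces in a low-degree extension.

\paragraph{Soundness against provers who fix a link:} A prover on an HDX can fix many vertices at little cost, and can use them to coordinate its answers. We show that a successful prover would have to fix more and more vertices, until the cost is no longer small.

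\section{Our Results}

We follow the conventions of \cite{BHKL}. A $d$-dimensional weighted complex $X$ is a distribution on sets of size $d$. Taking uniformly random subsets gives a distribution on $X(i)$, the faces with $i$ vertices. The complex is a \textbf{two-sided $\gamma$-local-spectral expander} if, in the link of every face with at most $d-2$ vertices, all non-trivial eigenvalues of the underlying graph lie in $[-\gamma,\gamma]$. An edge of the \textbf{canonical walk} $N_k^j$ is drawn by choosing a random $(k+j)$-face and two independent $k$-subsets of it. The \textbf{depth} of this walk is $j/(k+j)$.

An \textbf{affine unique game} over $\F_2^\ell$ has a constraint $f(x)-f(x')=c_{xx'}$ on each edge. Its value is the largest weight of constraints satisfied by a labeling $f$.

\begin{theorem}[Unique games are hard on HDX]\label{thm:main}
For all $\eps,\delta\in(0,1)$ there are integers $k,j,\ell\ge1$ such that the following holds for every $\gamma>0$. There is a randomized algorithm that maps a 3SAT formula of size $n$, in time $2^{\polylog n}$, to a $(k+j)$-dimensional weighted complex $X$ and an affine unique game $I$ over $\F_2^\ell$ on the walk $N_k^j$ of $X$. With probability at least $2/3$:
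\begin{enumerate}
\item $X$ is a two-sided $\gamma$-local-spectral expander.
\item If the formula is satisfiable, then $\val(I)\ge1-\eps$.
\item If the formula is unsatisfiable, then $\val(I)\le\delta$.
\end{enumerate}
\end{theorem}

Since $\gamma$ is chosen last, it can satisfy any smallness condition in terms of $k$, $j$, and $\ell$, including the one in \cite{BHKL}.

\begin{corollary}
Assume $\mathsf{NP}\not\subseteq\mathsf{BPTIME}(2^{\polylog n})$, and fix $\eps,\delta>0$ and a positive function $\gamma(k,j,\ell)$. No algorithm finds an assignment of value more than $\delta$ for all $(1-\eps)$-satisfiable affine unique games on canonical walks of two-sided $\gamma(k,j,\ell)$-local-spectral expanders in time that is quasi-polynomial for each fixed $k,j,\ell$.
\end{corollary}

The result has limits. The reduction is randomized and quasi-polynomial, and the complexes have unbounded degree. The shifts lie in $\F_2^\ell$, whereas \cite{BHKL} state their algorithm for cyclic groups. We do not determine the best possible dependence on the ST-rank, and we prove nothing about the hypercube \cite{AKKT}.

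\section{Proof Overview}

\subsection{The Honest Labeling}
We reduce from linear equations over $\F_2$. Imagine that each vertex of a face holds a few equations and a random linear form in their variables. An honest prover evaluates the forms at a good assignment and gets one bit per vertex. These bits are used as coefficients of fixed vectors $v_1,\dots,v_m$ in a space $V$, which gives a point $\xi\in V$. The label is $C(\xi)$, where $C$ is a nonlinear map that rarely notices a step along one $v_a$. The map $C$ commutes with translations by a subspace $K$, and dividing by $K$ produces the shifts of the unique game.

\subsection{Hiding the Forms}
If each vertex could see its own form, it could solve its own equations and imitate the honest prover. We therefore reveal the forms only modulo the linear relations among the $v_a$, and call what remains a \emph{view}. Passing to a quotient usually destroys commutation. It survives here because the questions form a nested sequence of subspaces, on which distinct low-degree polynomials almost always remain distinct.

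A prover could still fix one vertex and let all others copy its solution. So for every set $B$ of directions we include an independent \emph{block} of questions, in which the vertices with directions in $B$ take no part.

\subsection{Soundness}
A good labeling correlates with a sum of functions of small faces. The gadget makes this sum low-rank under a large group of translations. The inverse shortcode theorem then forces many of the faces to know a common solution in many blocks at once. For an unsatisfiable system, they can do so only by sharing a vertex in each of these blocks, which means sharing many vertices. We pass to the link of those vertices and repeat. The number of rounds is bounded independently of $K$.

Views are not determined by their vertices, so they do not yet form a simplicial complex. The last step attaches views to tuples of new vertices by a random hash.

\section*{Organization}
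Section~\ref{sec:related} discusses related work, and Section~\ref{sec:prelim} states the theorems we cite. Sections~\ref{sec:gadget} and~\ref{sec:flags} construct the gadget and the questions. Section~\ref{sec:views} defines views and proves completeness, and Section~\ref{sec:sound} proves soundness. Section~\ref{sec:complex} builds the complex and proves Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

\paragraph{Algorithms for Unique Games:} The algorithm of \cite{BHKL} builds on that of Bafna, Barak, Kothari, Schramm, and Steurer \cite{BBKSS}. Bafna and Minzer \cite{BM} removed the dependence of the value on $k$ for walks of constant depth. They also argued informally that shallow walks on Johnson graphs should be hard. Theorem~\ref{thm:main} proves hardness for shallow walks on other complexes, and makes no claim about Johnson graphs.

\paragraph{Hardness on HDX:} Dinur, Filmus, Harsha, and Tulsiani \cite{DFHT} proved sum-of-squares lower bounds for 3XOR with variables on the edges of an HDX. Bafna, Minzer, Vyas, and Yun \cite{BMVY} built low-soundness PCPs from HDX. The constraints are not unique in either case.

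\paragraph{Borrowed Ideas:} The gadget of Section~\ref{sec:gadget} is not new. It is the latent alphabet gadget of \cite{OAI}, reconstructed from memory, and the idea of pairing it with rank-one noise and the shortcode theorem is from the same source. We prove what we need, so no statement below depends on that preprint. Linear forms modulo equations come from \cite{KMS17,DKKMS,BKS}, and subspaces through equations are standard in low-degree PCPs. Lemma~\ref{lem:transfer} is a finite Aldous--Hoover argument (see \cite{Aus}) that uses the entropy increment of correlation rounding \cite{BRS}. Carenini and Seth \cite{CS} prove a polynomial sampling bound of a related kind for graph properties.

\section{Preliminaries and Notation}\label{sec:prelim}

\begin{theorem}[H\aa stad \cite{Has}, Raz \cite{Raz}]\label{thm:outer}
For every $\eta>0$ it is NP-hard to distinguish systems of equations over $\F_2$, each on three distinct variables, of value at least $1-\eta$ (YES systems) from those of value at most $0.6$ (NO systems).

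Given a NO system, send one player $u$ independent random equations, and send the other one random variable from each. The first returns a solution of each equation, and the second a value for each variable. They agree everywhere with probability at most $2^{-\Omega(u)}$, with an absolute implied constant.
\end{theorem}

Let $K'$ and $L$ be $\F_2$-spaces and let $\cM=K'\otimes L^*$. The characters of $\cM$ are the tensors $\zeta\in K'^*\otimes L$. Each has a row space $\row\zeta\le K'^*$ and a column space $\col\zeta\le L$, both of dimension $\rk\zeta$. Let $\T$ be the operator that averages over translations by $\kappa\otimes\ell$, with $\kappa\in K'$ and $\ell\in L^*$ uniform. Its eigenvalue on $\zeta$ is $2^{-\rk\zeta}$. A \emph{zoom of order $r'$} is a coset of $R^\perp\otimes Z^\perp$, where $R\le K'^*$, $Z\le L$, and $\dim R+\dim Z\le r'$.

\begin{theorem}[Inverse shortcode theorem \cite{KMS18,BKS,EKL}]\label{thm:kms}
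For every $\eta>0$ there are $r',\ell_0$ and $\alpha>0$ such that the following holds when $\dim K'\ge\ell_0$ and $\dim L$ is sufficiently large. Every nonempty $A\subseteq\cM$ with $\langle\one_A,\T\one_A\rangle\ge\eta\|\one_A\|^2$ has density at least $\alpha$ in some zoom of order $r'$.
\end{theorem}

The \emph{maximal correlation} of two random variables is the largest correlation between a function of one and a function of the other. Unmarked norms are $L^2$ norms or operator norms.

The construction has a parameter $D$, a constant chosen after $\eps,\delta,\gamma$. From Section~\ref{sec:flags} on, asymptotic notation refers to $D\to\infty$ and is uniform over the system of equations.

\section{A Stable Gadget}\label{sec:gadget}

Given $\F_2$-spaces $K\le V$, vectors $v_1,\dots,v_m\in V$, and $\rho\subseteq[m]$, define
\[
W_\rho=\bigl(K\cap\operatorname{span}\{v_a:a\notin\rho\}\bigr)^\perp\le K^*.
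\]
These are the characters of $K$ that extend to a functional on $V$ vanishing on all $v_a$ with $a\notin\rho$. The space $W_\rho$ grows with $\rho$.

\begin{lemma}[Gadget, after \cite{OAI}]\label{lem:gadget}
For every $p\in(0,1)$ there is an $r$ for which the following exist with $\dim K$ arbitrarily large: spaces $K\le V$, vectors $v_1,\dots,v_m$ spanning $V$, and a map $C:V\to K$ with $C(x+\kappa)=C(x)+\kappa$ for all $\kappa\in K$, such that
\begin{enumerate}
\item[(a)] $\Pr_{x\in V,\,a\in[m]}[C(x+v_a)\ne C(x)]\le p$;
\item[(b)] $\dim W_\rho<r$ whenever $|\rho|<m/4$.
\end{enumerate}
\end{lemma}

Let $F$ be a field of characteristic two and large size $q$. Put $K=F^3$, and identify $K^*$ with $F^3$ by the trace of the dot product. Call a nonzero $\chi\in F^3$ \emph{aligned} with $g\in F^3$ if $g\cdot\chi=\sqrt{\chi_1\chi_2\chi_3}$. Call an $e$-dimensional $\F_2$-subspace $S\le F^3$ \emph{generic} if two conditions hold. First, its nonzero elements span distinct $F$-lines. Second, for every $\F_2$-linear $g:S\to F^3$, at most $3e$ elements $\chi$ are aligned with $g(\chi)$.

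\begin{claim}\label{claim:generic}
A uniformly random subspace of dimension $e\le r$ is generic with probability $1-O_r(1/q)$.
\end{claim}
\begin{proof}
Take independent uniform $b_1,\dots,b_e\in F^3$, and put $\chi_c=\sum_ic_ib_i$ for $c\in\F_2^e$. The $b_i$ are independent and the first condition holds with probability $1-O_r(1/q)$. For the second, fix a set $\mathcal A$ of $3e+1$ nonzero vectors $c$, and treat the entries of the $b_i$ as indeterminates. Consider the rows $(c_i\chi_{c,l})_{i,l}\in\F_2(b)^{3e}$ for $c\in\mathcal A$.

Some linear dependency $(\lambda_c)$ among these rows has $\sum_c\lambda_cc_ic_{i'}c_{i''}\ne0$ for some indices. Suppose not. Every $\lambda$ orthogonal to all monomials $c_ic_{i'}$ is a dependency, so on $\mathcal A$ the cubic monomials lie in the span of the quadratic ones. By induction so do all non-constant monomials, and these span all functions on $\mathcal A$. Hence the only dependency is zero, which is impossible for $3e+1$ rows.

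Clear denominators in such a $\lambda$. The polynomial
\[
\sum_c\lambda_c^2\,\chi_{c,1}\chi_{c,2}\chi_{c,3}=\sum_{i,i',i''}b_{i,1}b_{i',2}b_{i'',3}\Bigl(\sum_c\lambda_cc_ic_{i'}c_{i''}\Bigr)^2
\]
is nonzero, since different summands on the right have different parities of exponents. Now $g(\chi_c)\cdot\chi_c$ is a linear function of row $c$. So if every $\chi_c$ with $c\in\mathcal A$ is aligned with $g(\chi_c)$, the polynomial vanishes at $b$. This has probability $O_r(1/q)$. Take a union bound over $\mathcal A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Let $Q(x)=(x_2x_3,x_1x_3,x_1x_2)$, so that $Q(x+a)=Q(x)+Q(a)+x\times a$. Define $\Phi:K\oplus K\to K$ by $\Phi(x,y)=y+Q(x)$. There are $1/\theta=q^2+q+1$ lines $A\le F^3$. For each, let
\[
U_A=\{(a,Q(a)+u):a\in A,\ u\in A^\perp\}.
\]
This is an $\F_2$-subspace of size $|K|$, and the spaces $U_A$ together span $K\oplus K$. Adding $(a,Q(a)+u)$ to $(x,y)$ changes $\Phi$ by $u+x\times a$. For $a\neq0$ and uniform $x$, this change is uniform in $A^\perp$. A uniform nonzero element of $U_A$ has $a\ne0$ with probability $q^2\theta$. It therefore leaves $\Phi$ unchanged at a uniform point with probability exactly $\theta$.

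\emph{Construction.} We define spaces $R_h\le V_h$, a linear surjection $\pi_h:R_h\to K$, and a map $C_h:V_h\to K$ with $C_h(x+u)=C_h(x)+\pi_h(u)$ for $u\in R_h$. Start with $R_0=V_0=K$ and identity maps. Let $V_{h+1}$ be a direct sum of copies of $V_h$, one \emph{child} for each line $A$ and each $\F_2$-isomorphism $J:K\to U_A$. Put
\[
C_{h+1}(x)=\Phi\Bigl(\sum_{A,J}JC_h(x_{A,J})\Bigr),\qquad \Sigma(u)=\sum_{A,J}J\pi_h(u_{A,J})\quad\text{for }u\in\bigoplus_{A,J}R_h.
\]
Let $R_{h+1}=\Sigma^{-1}(0\oplus K)$, and let $\pi_{h+1}$ be the second coordinate of $\Sigma$.

Stop at $h^*=\lceil\theta^{-1}\ln(1/p)\rceil$. Put $V=V_{h^*}/\ker\pi_{h^*}$, which contains $R_{h^*}/\ker\pi_{h^*}\cong K$, and let $C$ be induced by $C_{h^*}$. The list $(v_a)$ consists of the images of all nonzero vectors of all leaf copies of $V_0$.

\emph{Part (a).} Suppose a step changes the output of a child. Since $J$ is uniform, the argument of $\Phi$ changes by a uniform nonzero element of $U_A$. The other children make this argument uniform and independent of the change. So the change reaches the root with probability $(1-\theta)^{h^*}\le p$.

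\emph{Part (b).} Let $\mathsf H(e)=\sum_{i\le e}1/i$, and choose $r$ with $\mathsf H(r)\ge8\ln(1/p)+10$. Suppose $\dim W_\rho\ge r$. Then there is an $r$-dimensional $S\le K^*$ and a linear family of functionals $(u_\chi)_{\chi\in S}$ on $V_{h^*}$ that equal $\chi\circ\pi_{h^*}$ on $R_{h^*}$ and vanish on $v_a$ for $a\notin\rho$.

Follow a uniformly random path to a leaf, keeping such a family at each node. On $\bigoplus R_{h-1}$, the functional $u_\chi$ vanishes on $\ker\Sigma$. It therefore equals $(g(\chi),\chi)\circ\Sigma$ for a linear map $g:S\to K^*$. The child $(A,J)$ inherits the space $S'=\{(g(\chi),\chi)\circ J:\chi\in S\}$. As $J$ is uniform, $S'$ is a uniformly random subspace given its dimension.

The dimension drops only if some $(g(\chi),\chi)$ with $\chi\neq0$ vanishes on $U_A$. This forces $A=F\chi$ and $\operatorname{Tr}(b\,g(\chi)\cdot\chi+b^2\chi_1\chi_2\chi_3)=0$ for all $b\in F$, so $\chi$ is aligned with $g(\chi)$. If $S$ is generic of dimension $e$, the dimension thus drops by at most one, and does so with probability at most $3e\theta$. For any $S$ it drops with probability at most $2^r\theta$.

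For large $q$, Claim~\ref{claim:generic} now shows that $\mathsf H(\dim S)$ falls in expectation by at most $1$ at the root and by at most $4\theta$ in each later step. At the leaf its expectation is at least $\mathsf H(r)-4\ln(1/p)-5\ge\mathsf H(r)/2$. So on at least half of the leaves some $u_\chi$ is nonzero. It is then nonzero on at least half of the nonzero vectors of that leaf. Hence $|\rho|\ge m/4$.
\end{proof}

\section{Flags of Questions}\label{sec:flags}

Fix a system with $n$ variables. Let $\nu=\lceil\log_2n\rceil+1$, and let $\F$ be the smallest field of characteristic two with $|\F|\ge D\nu$. Assign to the variables distinct points of $\{0,1\}^\nu$ with first coordinate $1$. Any three of these points are linearly independent.

A flag of length $h$ uses sizes $n_h=1$ and $n_{i-1}=Dn_i^2$. Let $\mathcal P=(\F^\nu)^{n_0}$, and call the $n_0$ summands \emph{positions}. A \emph{layer} $U=(S,e,T,\Lambda)$ of size $n_i$ consists of:
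\begin{itemize}
\item a set $S$ of $n_i$ positions, and an equation $e(b)$ for each $b\in S$;
\item an $n_i$-dimensional subspace $T\le\F^{n_0}$;
\item a subspace $\Lambda\le\F^{n_0}\oplus\mathcal P$ that projects onto $T$ and meets $\mathcal P$ in $\langle e\rangle$.
\end{itemize}
Here $\langle e\rangle$ is spanned by the three points of each $e(b)$, placed in position $b$. Its dimension is always $3n_i$.

A \emph{flag} is a sequence of layers $U_1,\dots,U_h$ of sizes $n_1,\dots,n_h$ with $S_{i+1}\subset S_i$, $e_{i+1}=e_i|_{S_{i+1}}$, and $\Lambda_{i+1}\subset\Lambda_i$. We choose it uniformly. This is a Markov chain with simple transitions. To pass to a later layer, choose its $S$ and $T$ uniformly, and choose a uniform point of the current $\Lambda$ above each vector of a basis of the new $T$. To pass to an earlier layer, add random positions with independent random equations, extend $T$ at random, and choose uniform points above the new basis vectors.

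Let $L(U)$ be the $\F_2$-space of pairs $(t,P)$, where $t\in\F_2$ and $P:\Lambda\to\F$ is a polynomial of degree at most $\nu$. We require that for every equation in $U$, the values of $P$ at its three points sum to $t$ times its right-hand side. We regard $t$ as an element of $L(U)^*$, and call an element with $t=1$ a \emph{solution}. Every layer has a solution in which $P$ is linear.

Elements of $L(U)$ restrict to later layers, so functionals on later layers pull back to $L(U)$. For fixed $D$, there are $2^{\polylog n}$ flags, and $|L(U)|\le2^{\polylog n}$.

An assignment to the variables gives a multilinear polynomial $P_0$ on $\F^\nu$ that is divisible by the first coordinate and takes the assigned value at the point of each variable. Summing $P_0$ over all positions gives a solution on every layer whose equations the assignment satisfies. We call it the \emph{honest solution}.

\begin{lemma}\label{lem:flags}
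Let $i<i'$.
\begin{enumerate}
\item[(a)] Given $U_1,\dots,U_i$ and a nonzero $z\in L(U_i)$, we have $\Pr[z|_{U_{i'}}=0]=O(1/D)$.
\item[(b)] Given any values of any set of other layers, the maximal correlation of $U_i$ and $U_{i'}$ is $o(1)$.
\item[(c)] For a NO system, suppose Alice sees $U_1,\dots,U_i$ and outputs a solution on $U_i$, and Bob sees $U_{i'}$ and outputs an element of $L(U_{i'})$. They agree on $U_{i'}$ with probability $o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $t(z)=1$, the restriction is never zero. Otherwise $P\ne0$. A uniform point of $\Lambda_{i'}$ is within $1/|\F|$ of uniform on $\Lambda_i$ in total variation, so the Schwartz--Zippel lemma applies.

(b) If a given layer lies between the two, they are independent. Otherwise let $U_+$ and $U_-$ be the nearest given layers before and after them. If there is no $U_-$, take it to be empty. If there is no $U_+$, take all positions and the whole space, with no equations fixed.

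Starting from any $U_{i'}$, sample $U_i$, and then sample a fresh layer $U'$ of size $n_{i'}$ between $U_i$ and $U_-$. Let $\mathcal E$ be the event that $S'\cap S_{i'}=S_-$ and $T'\cap T_{i'}=T_-$. It has probability $1-O(1/D)$, both for this $U'$ and for a uniform layer between $U_+$ and $U_-$.

Conditioned on $\mathcal E$, these two distributions coincide. In both, $S'$ and $T'$ are uniform subject to $\mathcal E$. The new equations are read from $U_+$ if it is given, and are otherwise independent and uniform. The points above the new basis vectors of $T'$ are independent and uniform in $\Lambda_+$. So the chain $U_{i'}\to U_i\to U'$ is within $O(1/D)$ of stationarity from every start. Its second eigenvalue, which is the square of the maximal correlation, is $O(1/D)$.

(c) Suppose they agree with constant probability $\beta>0$. By the Markov property, we may assume that Alice uses only $U_i$. We play the game of Theorem~\ref{thm:outer} on the positions in $S_i\setminus S_{i'}$. The players share $S_{i'}\subset S_i$, $e_{i'}$, $T_i$, and the graph $\Gamma$ of a uniform linear map $T_i\to\mathcal P$.

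The first player forms $\Lambda_i=\Gamma+\langle e_i\rangle$ and takes Alice's polynomial. The second forms the subspace $\Lambda^*\le\Lambda_i$ spanned by $\Gamma$, $\langle e_{i'}\rangle$, and the points of the variables received. Choose $U_{i'}$ with the shared equations uniformly inside $\Lambda^*$. Given $U_i$, the graph $\Gamma$ is uniform, so $(U_i,U_{i'})$ has the correct joint law.

The second player lists all polynomials of degree at most $\nu$ on $\Lambda^*$ that match Bob's answer with probability at least $\beta/2$ over this $U_{i'}$. As in (a), two distinct polynomials agree on $\Lambda_{i'}$ with probability $O(1/D)$. By inclusion--exclusion, the list has at most $4/\beta$ members for large $D$. It contains the restriction of Alice's polynomial with probability at least $\beta/2$.

The second player picks a random member. Both evaluate their polynomials at the points of their variables, and apply a fixed $\F_2$-linear map $\F\to\F_2$ sending $1$ to $1$. They win with probability at least $\beta^2/8$. There are at least $D-1$ positions, so this contradicts Theorem~\ref{thm:outer} for large $D$.
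\end{proof}

\section{Views}\label{sec:views}

\subsection{Parameters and Construction}

Put $\delta_0=\delta/20$, $\lambda=8\ln(2/\delta_0^2)$, and $p=\eps/(4\lambda+4)$. Take $r$ and a gadget from Lemma~\ref{lem:gadget}, with $\dim K$ as large as Theorem~\ref{thm:sound} below requires. By repeating the list $(v_a)$, we may assume $m\ge8\lambda$. Choose $d\ge m$ with
\begin{equation}\label{eq:full}
m(1-1/m)^{d/2}\le\min(\eps/4,\delta_0),
\end{equation}
and put $j=\lceil\lambda d/m\rceil\le d/4$, $k=d-j$, and $\ell=\dim K$. None of these depends on $\gamma$.

Let $s\ge d+2/\gamma$ be a multiple of $m$. Each \emph{color} $i\in[s]$ has a \emph{direction} $a(i)\in[m]$, and every direction is used equally often. A set of colors is \emph{full} if it contains every direction.

For each proper subset $B\subsetneq[m]$ there is an independent \emph{block}. It consists of a random flag with one layer $U_i^B$ for each color $i$ with $a(i)\notin B$, in increasing order of $i$, followed by one last layer $U_*^B$. Each such color also receives a uniform \emph{form} $\ell_i^B\in L(U_i^B)^*$.

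The last layer belongs to no color. We give it its own index $*_B$, called a \emph{probe}. Probes are used only in the analysis. For a set $\tau$ of colors and probes, let $\omega_\tau$ be the collection of their layers and forms, and let $a(\tau)$ be the set of directions of its colors.

\begin{definition}[View]
The view $y_\tau$ is $\omega_\tau$ modulo the group generated by the following translations of the forms.
\begin{enumerate}
\item[(G1)] For a color $i\in\tau$ and two blocks $B,B'$ in which it takes part, add $t$ to both $\ell_i^B$ and $\ell_i^{B'}$.
\item[(G2)] Take a block $B$, a set $\rho\subseteq[m]\setminus B$ with $\sum_{a\in\rho}v_a=0$, and a functional $g$ on the last layer of block $B$ that belongs to $\tau$. Add $g$ to $\ell_i^B$ for every color $i\in\tau$ with $a(i)\in\rho$.
\end{enumerate}
\end{definition}

If $\tau\subseteq\tau'$, then $y_{\tau'}$ determines $y_\tau$, because functionals on later layers pull back. Let $E_\tau$ denote conditional expectation given $y_\tau$.

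The group $K$ acts on views. Write $\kappa=\sum_{a\in\rho}v_a$, and add $t$ to $\ell_i^\emptyset$ for all $i$ with $a(i)\in\rho$. By (G2), the result does not depend on the choice of $\rho$. By (G1), any block disjoint from $\rho$ can be used in place of $\emptyset$. The action preserves the measure and commutes with restriction. Let $\bar y_\tau$ be the orbit of $y_\tau$.

Suppose $\tau$ is full, and let $i(a)$ be its first color of direction $a$. Choose a solution $z^B$ on the first layer that $\tau$ has in each block, and put
\begin{equation}\label{eq:xi}
\xi(y_\tau)=\sum_{a\in[m]}v_a\sum_{B\not\ni a}\ell^B_{i(a)}(z^B)\in V.
\end{equation}
This is invariant under (G1) and (G2), and $\xi(y_\tau+\kappa)=\xi(y_\tau)+\kappa$. In particular, $K$ acts freely on the views of a full set.

\begin{lemma}[Views commute]\label{lem:commute}
For all $\tau,\tau'$ we have $\|E_\tau E_{\tau'}-E_{\tau\cap\tau'}\|=o(1)$. The same holds for conditional expectations given the orbits $\bar y$.
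\end{lemma}
\begin{proof}
Let $\widehat E_\tau$ be conditional expectation given $\omega_\tau$. First suppose $\tau\subseteq\tau'$ and $i\notin\tau'$, and take a function of $\omega_{\tau\cup\{i\}}$. Starting from $\omega_\tau$, reveal the remaining layers of $\tau'$ one at a time. By Lemma~\ref{lem:flags}(b) and the independence of the blocks, each step changes the conditional expectation by $o(1)$ times the norm of the function. The remaining forms carry no further information. Hence $\widehat E_{\tau'}\widehat E_{\tau\cup\{i\}}=\widehat E_\tau+o(1)$. For arbitrary $\tau,\tau'$, removing the elements of $\tau\setminus\tau'$ one at a time gives
\begin{equation}\label{eq:freecommute}
\widehat E_{\tau'}\widehat E_\tau=\widehat E_{\tau\cap\tau'}+o(1).
\end{equation}

Next we show that $\widehat E_\tau E_{\tau'}=E_\tau+o(1)$ when $\tau\subseteq\tau'$. For fixed layers, expand functions in the characters $(z_i^B)$ of the forms, where $z_i^B\in L(U_i^B)$. The operator $E_\tau$ first applies $\widehat E_\tau$ and then keeps the \emph{$\tau$-admissible} characters. These are the ones for which $t(z_i^B)$ does not depend on $B$, and for which each sum $\sum_{i\in\tau:\,a(i)\in\rho}z_i^B$ arising from (G2) vanishes on the last layer of $\tau$ in block $B$.

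Fix the layers of $\tau$ and a character supported on $\tau$ that is not $\tau$-admissible. By Lemma~\ref{lem:flags}(a), it is $\tau'$-admissible with probability $O(1/D)$ over the layers of $\tau'$. Let $g$ be a function of $y_{\tau'}$. By Cauchy--Schwarz, the square of the coefficient of $\widehat E_\tau g$ at this character is at most $O(1/D)$ times the mean square of the coefficient of $g$. Summing gives $\|\widehat E_\tau g-E_\tau g\|^2=O(1/D)\|g\|^2$.

For arbitrary $\tau,\tau'$ we now have
\[
E_\tau E_{\tau'}=E_\tau\widehat E_\tau\widehat E_{\tau'}E_{\tau'}=E_\tau\widehat E_{\tau\cap\tau'}E_{\tau'}+o(1)=E_{\tau\cap\tau'}+o(1).
\]
Averaging over $K$ commutes with every $E_\tau$, which gives the statement for orbits.
\end{proof}

\subsection{The Game on Views}

Let $\sigma$ be a set of $d$ colors. In the game $Y_\sigma$, a strategy chooses one element from each orbit of views of $\sigma$, and one from each orbit of views of each $k$-subset $\tau\subset\sigma$. We draw $\omega_\sigma$ and a uniform $\tau$. The strategy wins if $\tau$ is full and the element chosen in $\bar y_\sigma$ restricts to the element chosen in $\bar y_\tau$.

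Given an assignment, the \emph{honest strategy} computes $\xi$ from the honest solution, and chooses the unique $y$ in each orbit with $C(\xi(y))=0$. It answers arbitrarily if the set of colors is not full or if the assignment violates an equation in the view.

\begin{lemma}[Completeness]\label{lem:complete}
Fix a full $\sigma$, and fix layers whose equations the assignment satisfies. The probability that $\tau$ is full and the honest strategy loses is at most $\eps/4$.
\end{lemma}
\begin{proof}
The bits $\sum_B\ell_i^B(z^B)$, for $i\in\sigma$, are independent and uniform. Let $\rho$ be the set of directions whose first color in $\sigma$ is not in $\tau$. For full $\tau$, the vector $\xi(y_\tau)$ is uniform in $V$, and $\xi(y_\sigma)-\xi(y_\tau)$ is an independent random combination of the $v_a$ with $a\in\rho$. Each direction lies in $\rho$ with probability $j/d$. Add these vectors one at a time and apply Lemma~\ref{lem:gadget}(a). The values of $C$ differ with probability at most $(j/d)mp\le(\lambda+1)p=\eps/4$.
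\end{proof}

\begin{theorem}[Soundness]\label{thm:sound}
Suppose $\dim K$ is large enough in terms of $r$ and $\delta_0$ alone. Then for all large $D$, every NO system, and every $\sigma$, the game $Y_\sigma$ has value at most $\delta_0$.
\end{theorem}

\section{Soundness}\label{sec:sound}

Suppose Theorem~\ref{thm:sound} fails for arbitrarily large $D$, and fix a counterexample for each such $D$. We pass to subsequences freely, so $\sigma$ is a fixed full set. Let $\sigma^+$ be $\sigma$ together with all probes. All functions in this section are functions of $y_{\sigma^+}$, whose law we denote by $\mu$. A set of views is \emph{thin} if it meets each $K$-orbit at most once.

\subsection{Witnesses}

For $H\subseteq\tau\subseteq H\cup\sigma$, put $\Delta^H_\tau=\sum_{H\subseteq\tau'\subseteq\tau}(-1)^{|\tau\setminus\tau'|}E_{\tau'}$. Then $E_\tau=\sum_{H\subseteq\tau'\subseteq\tau}\Delta_{\tau'}^H$. By Lemma~\ref{lem:commute}, for fixed $H$ these operators are mutually orthogonal projections up to $o(1)$.

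Let $w=\lfloor m/(8r)\rfloor$, and define
\[
\tW_\rho=\sum_{|\rho'|\le w}W_{\rho\cup\rho'}.
\]
If $|\rho|<m/8$, then $\dim\tW_\rho<r$. Otherwise we could choose $r$ independent vectors from the summands. They would all lie in $W_{\rho''}$ for a single set with $|\rho''|\le|\rho|+rw<m/4$, contrary to Lemma~\ref{lem:gadget}(b).

A \emph{state} is a pair $(H,W)$ with $H\subseteq\sigma^+$ and $W\le K^*$, in which every probe $*_B\in H$ satisfies $|B|<|a(H)|$. Its \emph{small faces} are
\[
\cS(H,W)=\bigl\{\tau:\ H\subseteq\tau\subseteq H\cup\sigma,\ \ |a(\tau)|<m/8,\ \ \dim(\tW_{a(\tau)}+W)<r\bigr\}.
\]
This family is closed under taking subsets that contain $H$.

\begin{definition}[Witness]
A $c$-witness for $(H,W)$ is a thin set $A$ with $\mu(A)=\Omega(1)$, together with a function $g=\sum_{\tau\in\cS(H,W)}g_\tau$. Each $g_\tau$ is a function of $y_\tau$ with $\|g_\tau\|_\infty=O(1)$, and
\[
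\|g\|^2\le\mu(A),\qquad\langle g,\one_A\rangle\ge c\,\mu(A).
\]
\end{definition}

The implied constants may depend on the gadget. What matters is that $c$ does not.

\begin{proposition}[Increment]\label{prop:inc}
For every $c>0$ there are $c'>0$ and $\ell_1$, depending only on $c$ and $r$, such that the following holds when $\dim K\ge\ell_1$. If $(H,W)$ has a $c$-witness, then some state $(H^+,W^+)$ with $H^+\supseteq H$ and $W^+\supseteq W$ has a $c'$-witness, and either $\dim W^+>\dim W$ or $|a(H^+)|>|a(H)|+w$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Take a strategy of value more than $\delta_0$, and let $A$ be the set of views it chooses for $\sigma$. This set is thin, and $\mu(A)=1/|K|$. For full $\tau$, the set $A_\tau$ chosen for $\tau$ also has measure $1/|K|$, and the strategy wins with probability $|K|\langle E_\tau\one_A,\one_{A_\tau}\rangle$. By Cauchy--Schwarz, $\E_\tau\|E_\tau\one_A\|^2\ge\delta_0^2\mu(A)$.

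A fixed set $\tau'$ with $|\tau'|\ge m/8$ lies in $\tau$ with probability at most $(1-j/d)^{m/8}\le e^{-\lambda/8}=\delta_0^2/2$. Hence
\[
\sum_{|\tau'|<m/8}\|\Delta^\emptyset_{\tau'}\one_A\|^2\ge\tfrac12\delta_0^2\mu(A)-o(1).
\]
After scaling by $1-o(1)$, the function $\sum_{|\tau'|<m/8}\Delta^\emptyset_{\tau'}\one_A$ gives a $(\delta_0^2/4)$-witness for $(\emptyset,0)$.

Apply Proposition~\ref{prop:inc} $2r$ times. The dimension this requires depends only on $r$ and $\delta_0$. A state with a witness has a small face, so $\dim W<r$ and $|a(H)|<m/8$. Since $w+1>m/(8r)$, each kind of increment occurs fewer than $r$ times. This is a contradiction.
\end{proof}

\subsection{Functions of Low Rank}

Let $h=\sum_\zeta h_\zeta$ be a function on $\cM=K'\otimes L^*$, where $h_\zeta$ is a multiple of the character $\zeta$. For $Z'\le L$, let $\Theta_{Z'}(h)(x)$ be the mean of $\bigl(\sum_{\col\zeta\supseteq Z'}h_\zeta\bigr)^2$ on the coset $x+K'\otimes Z'^\perp$.

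\begin{lemma}\label{lem:rank}
Suppose every character of $h$ has rank less than $r$.
\begin{enumerate}
\item[(a)] $\sum_{Z'}\E\,\Theta_{Z'}(h)\le2^{r^2}\|h\|^2$.
\item[(b)] Let $S=x+R^\perp\otimes Z^\perp$ be a zoom of order $r'$, and suppose $\row\zeta\cap R=0$ for every character of $h$. For $Z'\le Z$, let $h'$ be the part of $h$ with $\col\zeta\cap Z=Z'$. Then $\E_S[h'^2]\le2^{rr'}\Theta_{Z'}(h)(x)$.
\item[(c)] For $z\ne0$, the part of $h$ with $z\notin\col\zeta$ is a signed combination of translates of $h$. The coefficients do not depend on $h$, and their total absolute value is bounded in terms of $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because each column space has at most $2^{r^2}$ subspaces.

For (b), restrict first to $x+K'\otimes Z'^\perp$. Characters then become tensors in $K'^*\otimes(L/Z')$. When $\col\zeta\supseteq Z'$, whether $\col\zeta\cap Z=Z'$ depends only on this image. By Parseval, the mean of $h'^2$ on this coset is at most $\Theta_{Z'}(h)(x)$.

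The characters of the restricted $h'$ have row spaces that meet $R$ trivially and column spaces that meet $Z/Z'$ trivially. So they keep their rank in $(K'^*/R)\otimes(L/Z)$. Write the image there as $\sum_i\bar\psi_i\otimes\bar z_i$, with as few terms as possible. Every preimage of this kind is obtained by lifting each $\bar\psi_i$ and each $\bar z_i$, so there are at most $2^{rr'}$ of them. Cauchy--Schwarz gives (b).

For (c), let $\T_z$ be defined like $\T$, but conditioned on $\ell(z)=1$. Its eigenvalue on $\zeta$ is $2^{-\rk\zeta}$ if $z\notin\col\zeta$, and is zero otherwise. Apply $P(\T)\T_z$, where $P$ is a polynomial with $P(2^{-i})=2^i$ for $0\le i<r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:inc}}

Call a constant \emph{universal} if it depends only on $c$ and $r$. Replace $W$ by $W+\tW_{a(H)}$, which does not change $\cS=\cS(H,W)$. Replace each $g_\tau$ by $\Delta^H_\tau g$. The components outside $\cS$ have norm $o(1)$, and we drop them. After rescaling and halving $c$, we still have a witness, and now $\langle g_\tau,g_{\tau'}\rangle=o(1)$ for $\tau\neq\tau'$. Let $M=O(1)$ bound every $\|g_\tau\|_\infty$. Note that $|\cS|\le2^d$.

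\paragraph{Step 1: A group of translations.}
Call a block $B$ \emph{active} if $B\supseteq a(H)$ and $|B\setminus a(H)|\le w$. Let $H_1$ be $H$ together with the probes of the active blocks. By the definition of a state, no $\tau\in\cS$ contains an active probe. Put
\[
K'=W^\perp\le K,\qquad L=\bigoplus_{B\text{ active}}L(U_*^B),\qquad\cM=K'\otimes L^*.
\]
The space $L$ depends on the layers of the active probes, and $\dim L\to\infty$.

For active $B$ we have $W_B\le W$. So each $\kappa\in K'$ equals $\sum_{a\in\rho_B(\kappa)}v_a$ for some set $\rho_B(\kappa)$ disjoint from $B$, which we choose linearly in $\kappa$. Let $\kappa\otimes(\ell^B)_B$ act by adding $\ell^B$ to $\ell_i^B$ for all $i$ with $a(i)\in\rho_B(\kappa)$. This defines a measure-preserving action of $\cM$ on the views of every set containing $H_1$. By (G2), the action on views does not depend on the choice of the sets $\rho_B(\kappa)$.

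We expand functions in characters along the orbits of $\cM$, writing $h=\sum_\zeta h_\zeta$. Each $h_\zeta^2$ is constant on orbits. The action has two properties.

First, if $\tau\in\cS$ and $\kappa\in K'$ is annihilated by $\tW_{a(\tau)}$, then every $\rho_B(\kappa)$ can be chosen disjoint from $a(\tau)$. So $\kappa\otimes L^*$ fixes $y_\tau$, and every character of $g_\tau$ satisfies
\begin{equation}\label{eq:rows}
\row\zeta\le(\tW_{a(\tau)}+W)/W\le K'^*.
\end{equation}
In particular, $\rk\zeta<r$.

Second, let $t_B\in L^*$ be the functional $t$ of an active block $B$. Then $\kappa\otimes t_B$ acts as $\kappa\in K$ does, for every such $B$. So if $z=(z_B)$ lies in the column space of a character that occurs, the values $t(z_B)$ are all equal. We call $z$ \emph{affine} if they are all $1$, and \emph{homogeneous} if they are all $0$.

For affine $z$, put
\[
\mass_{\tau,z}=\sum_{\zeta:\ z\in\col\zeta}(g_\tau)_\zeta^2 .
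\]
This is an $\cM$-invariant function of $y_{\tau\cup H_1}$, and $\sum_z\mass_{\tau,z}\le2^rM^2$.

\paragraph{Step 2: Where a solution first becomes known.}
Let $\beta>0$ be a small constant. It may depend on $c$, the gadget, $d$, $M$, and the lower bound on $\mu(A)$, but not on $D$. For every $G$ with $H_1\subseteq G\subseteq H_1\cup\sigma$, we define a list $\cL_G$ of affine elements, determined by $y_G$.

For $G=H_1\cup\sigma$, the list contains all $z$ with $\mass_{\tau,z}\ge\beta$ for some $\tau\in\cS$. For smaller $G$, in decreasing order of size, let
\[
\cL_G=\bigl\{z:\ \Pr[z\in\cL_{G'}\mid y_G]\ge\theta_{|G|}\text{ for some }G'\supsetneq G\bigr\}.
\]
Choose the constant $\theta_e>0$ so that multiplying it by $2^rM^2$, or by the size bound for the list of any set larger than $e$, gives at most $4^{-d}\beta$. Inductively, all lists have size $O(1)$. They are $\cM$-invariant, since $E_G$ commutes with $\cM$.

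Say that $z$ is \emph{born at} $G$ if it lies in $\cL_G$ but not in the list of any proper subset of $G$. The indicator $\born_{G,z}$ of this event is a function of $y_G$. For $H_1\subseteq G''\subsetneq G$, the definitions give $E_{G''}\born_{G,z}\le\theta_{|G''|}$.

Let $G\not\subseteq G'$, and let $p_z\ge0$ be functions of $y_{G'}$ with $\sum_zp_z\le P=O(1)$. Lemma~\ref{lem:commute} gives
\[
\E\sum_z\born_{G,z}\,p_z\le\theta_{|G\cap G'|}P+o(1)\sum_z\|\born_{G,z}\|\,\|p_z\|\le\theta_{|G\cap G'|}P+o(1).
\]
We use this twice. Taking $p_z=\mass_{\tau,z}$ gives
\begin{equation}\label{eq:contain}
\E\sum_z\born_{G,z}\mass_{\tau,z}\le2\beta\qquad\text{if }G\not\subseteq\tau\cup H_1.
\end{equation}
Two sets at which the same $z$ is born are incomparable. Taking $p_z=\born_{G',z}$ therefore shows that, with probability at least $1-2\beta$, no $z$ is born at two different sets.

\paragraph{Step 3: Solutions are born only at large sets.}
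Call $G$ \emph{large} if $|a(G)|>|a(H)|+w$. We claim that if $G$ is not large, then for every $\tau\in\cS$,
\begin{equation}\label{eq:pcp}
\E\sum_z\born_{G,z}\mass_{\tau,z}=o(1).
\end{equation}
This is the only place where we use that the system is a NO system.

The block $B=a(G)$ is active, and no color of $G$ takes part in it. If no color of $\tau$ takes part in it either, then $\mass_{\tau,z}=0$, since $z_B\ne0$. Otherwise we play the game of Lemma~\ref{lem:flags}(c) in block $B$, with all other blocks as shared randomness.

Bob sees $U_*^B$, so he knows $y_G$. He picks a random $z$ born at $G$ and outputs $z_B$. Alice sees the layers of block $B$ up to the last one in $\tau$. She expands $g_\tau$ in the characters $(z_i)_{i\in\tau}$ of the forms of block $B$. She picks a character with probability $\widehat g_\tau((z_i))^2/M^2$, and picks a uniform $\kappa\in K'$. She outputs $\sum_{i:\,a(i)\in\rho_B(\kappa)}z_i$, restricted to her last layer, if this is a solution.

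Let $\Pi_u$ keep those characters $(z_i)$ for which one of these sums restricts to $u$ on $U_*^B$. Every character of $\cM$ with $z\in\col\zeta$ is kept by $\Pi_{z_B}$. So $\mass_{\tau,z}$ is at most the orbit average of $(\Pi_{z_B}g_\tau)^2$. The indicator $\born_{G,z}$ is $\cM$-invariant and does not depend on the forms of block $B$. By Parseval, the left side of \eqref{eq:pcp} is at most
\[
\E\sum_z\born_{G,z}\sum_{(z_i)\text{ kept by }\Pi_{z_B}}\widehat g_\tau((z_i))^2.
\]
This is $O(1)$ times the probability that Alice and Bob agree, which proves \eqref{eq:pcp}.

Call an orbit of $\cM$ \emph{regular} if no $z$ is born at two sets, and every $z$ with $\mass_{\tau,z}\ge\beta$ for some $\tau$ is born at a large set. Every such $z$ is born somewhere. So by Step 2 and \eqref{eq:pcp}, the irregular orbits have measure at most $3\beta$.

\paragraph{Step 4: Tags.}
We attach \emph{tags} to each term $(g_\tau)_\zeta$. Its row tags are the nonzero elements of $(\tW_{a(\tau)}+W)/W$. Its face tags are the large sets at which some $z\in\col\zeta$ is born. For a set $\tg$ of tags, let $g^\tg$ be the sum of the terms that carry all tags in $\tg$. Thus $g^\emptyset=g$. The number $J$ of possible sets $\tg$ depends only on the gadget and $d$.

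Row tags depend only on $\tau$. There are fewer than $2^r$ of them for each $\tau$, and the $g_\tau$ are almost orthogonal. Face tags depend only on the orbit and on $\zeta$. On a regular orbit, each $\zeta$ has fewer than $2^r$ of them, and Parseval applies. Irregular orbits contribute at most $3\beta J4^dM^2$. So for small $\beta$,
\begin{equation}\label{eq:tags}
\sum_\tg\|g^\tg\|^2\le C_r\,\mu(A),\qquad C_r=4^{2^r}+1.
\end{equation}

\paragraph{Step 5: Some tagged sum is large on much of $A$.}
Apply Theorem~\ref{thm:kms} with $\eta=2^{-r}c^4/32$ to obtain universal $r'$ and $\alpha$. Let $c_1>0$ be a universal constant, small in terms of these. Let $A^\#$ be the set of $x\in A$ such that $|g^\tg(x)|\ge c_1$ for some $\tg\ne\emptyset$. We claim that
\begin{equation}\label{eq:sharp}
\mu(A^\#)\ge c^2\mu(A)/16.
\end{equation}

Suppose not. By Cauchy--Schwarz, $A_1=\{x\in A:g(x)\ge c/2\}$ has measure at least $c^2\mu(A)/4$. Put
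\[
\Theta=\sum_\tg\ \sum_{Z'\text{ homogeneous}}\Theta_{Z'}(g^\tg),
\]
where a subspace is homogeneous if all its elements are. By Lemma~\ref{lem:rank}(a) and \eqref{eq:tags}, $\E\,\Theta\le2^{r^2}C_r\mu(A)$. The function $\Theta$ is invariant under $K'$, because $t_B\in Z'^\perp$ for homogeneous $Z'$. Since $A$ is thin,
\[
\mu(A\cap\{\Theta\ge c_1\})\le\frac{\mu(\Theta\ge c_1)}{|K'|}\le\frac{2^{r^2}C_r}{c_1|K'|}\,\mu(A)\le\frac{c^2}{32}\,\mu(A).
\]
The last step holds once $\dim K$ exceeds a universal constant, as $\dim K'>\dim K-r$.

Remove from $A_1$ the set $A^\#$, the points with $\Theta\ge c_1$, and the irregular orbits. The remaining set $A_2$ has measure at least $c^2\mu(A)/8$. The function $g$ has rank less than $r$, and $g\ge c/2$ on $A_2$. Therefore
\[
\langle\one_{A_2},\T\one_{A_2}\rangle\ge2^{-r}\,\frac{\langle g,\one_{A_2}\rangle^2}{\|g\|^2}\ge\eta\,\mu(A_2).
\]
The same inequality holds on some orbit that meets $A_2$. Pull $A_2$ back to $\cM$ along that orbit. Theorem~\ref{thm:kms} gives a zoom $S=x+R^\perp\otimes Z^\perp$ of order $r'$, with $x\in A_2$, in which $A_2$ has density at least $\alpha$.

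Let $\tg^*$ consist of the nonzero elements of $R$ and the large sets at which elements of $Z$ are born. The orbit is regular, so $|\tg^*|\le2^{r'+1}$. On this orbit, let
\[
g'=\sum_{\tg\subseteq\tg^*}(-1)^{|\tg|}g^\tg,
\]
which is the sum of the terms that carry no tag from $\tg^*$. On $A_2$ we have $g'\ge c/2-2^{|\tg^*|}c_1\ge c/4$. Hence
\begin{equation}\label{eq:lower}
\E_S[g'^2]\ge\alpha c^2/16.
\end{equation}

By \eqref{eq:rows}, every character of $g'$ has a row space that meets $R$ trivially. Split $g'$ into at most $2^{r'^2}$ parts according to $Z'=\col\zeta\cap Z$, and apply Lemma~\ref{lem:rank}(b) to each part.

If $Z'$ is homogeneous, then $\Theta_{Z'}(g')(x)\le2^{|\tg^*|}\Theta(x)\le2^{|\tg^*|}c_1$. Otherwise, if the part is nonzero, $Z'$ contains an affine $z$. This $z$ is not born at a large set, because the terms carrying that tag were removed. By regularity, $\mass_{\tau,z}<\beta$ for all $\tau$. The subgroup $K'\otimes Z'^\perp$ has index at most $|K|^{r'}$, so $\Theta_{Z'}(g')(x)\le|K|^{r'}4^d\beta\le c_1$ for small $\beta$.

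Thus $\E_S[g'^2]$ is at most $c_1$ times a constant depending only on $r$ and $r'$. For small $c_1$ this contradicts \eqref{eq:lower}, which proves \eqref{eq:sharp}.

\paragraph{Step 6: The new witness.}
Partition $A^\#$ into at most $2J$ parts, according to a choice of $\tg$ and the sign of $g^\tg$. Discard the parts of measure less than $c^2\mu(A)/(64J)$. By \eqref{eq:tags} and \eqref{eq:sharp}, some remaining part $A'$ and its set $\tg\neq\emptyset$ satisfy
\[
\mu(A')\ge\frac{c^2\mu(A)}{64J},\qquad\|g^\tg\|^2\le\frac{64C_r}{c^2}\,\mu(A'),\qquad|\langle g^\tg,\one_{A'}\rangle|\ge c_1\mu(A').
\]
The set $A'$ is thin, as it lies in $A$. Let $W^+$ be generated by $W$ and the row tags in $\tg$. Let $H^+$ be the union of $H$ and the face tags in $\tg$.

If $\tg$ has no face tag, then $W^+\supsetneq W$, and $g^\tg$ is a sum of functions $g_\tau$ with $\tau\in\cS(H,W^+)$. A universal multiple of $g^\tg$ is the new witness.

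Otherwise $H^+$ is large. Each of its probes $*_B$ has $|B|\le|a(H)|+w<|a(H^+)|$, so $(H^+,W^+)$ is a state. The function $g^\tg$ is a sum of projections of the $g_\tau$ that carry the row tags. Drop those with $H^+\not\subseteq\tau\cup H_1$. By \eqref{eq:contain}, this changes $g^\tg$ by at most $2^d\sqrt{2\beta}$ in norm. For small $\beta$, the last two displayed bounds are preserved up to a factor of two.

Each remaining projection is determined by lists of subsets of $\tau\cup H_1$, and these lists have size $O(1)$. By Lemma~\ref{lem:rank}(c) and inclusion--exclusion, the projection is an $O(1)$-bounded function of $y_{\tau\cup H_1}$. Moreover, $\tau\cup H_1\in\cS(H^+,W^+)$. A universal multiple of the sum is therefore a witness for $(H^+,W^+)$. \qed

\section{From Views to a Simplicial Complex}\label{sec:complex}

For a nonempty set $\tau$ of at most $d$ colors, let $\bar Y_\tau$ be the set of orbits of views, and let $\pi_\tau$ be the law of $\bar y_\tau$. Choose $n_Y=2^{\polylog n}\ge D$ so that every orbit has probability at least $1/n_Y$. Let $n_X$ be a sufficiently large constant power of $n_Y$.

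The vertex set is $[s]\times[n_X]$. A tuple $x\in[n_X]^\tau$ is a set with one vertex of each color in $\tau$. Give every tuple an independent uniform \emph{hash} $h(x)\in\bar Y_\tau$. Call $x$ \emph{consistent} if $h(x_{\tau'})$ is the restriction of $h(x)$ for every nonempty $\tau'\subseteq\tau$. Put
\[
\wt(x)=\one[x\text{ is consistent}]\cdot\pi_\tau(h(x))\prod_{\emptyset\ne\tau'\subseteq\tau}|\bar Y_{\tau'}|,\qquad\wt(\emptyset)=1.
\]
The complex $X$ consists of the consistent tuples of size $d$, with probabilities proportional to $\wt$.

The unique game $I$ is defined as follows. If a $k$-face $x$ has a full set of colors, its labels are the elements of the orbit $h(x)$, which we identify with $K$ by choosing a base point. Other faces have label set $K$. Suppose $x,x'$ are adjacent in $N_k^j$ and $x\cap x'$ has a full set of colors. Then their labels must restrict to the same element of $h(x\cap x')$, and this is a shift constraint over $K$. On all other edges the shift is zero.

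\begin{lemma}[Expansion]\label{lem:hdx}
For large $D$, the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(a)] Each $i$-face $x$ has probability $(1\pm o(1))\wt(x)/\bigl(\binom si n_X^i\bigr)$. The colors and the hash of a random top face have, up to a factor $1\pm o(1)$, the law of a uniform $\sigma$ and $\bar y_\sigma$.
\item[(b)] $X$ is a two-sided $\gamma$-local-spectral expander.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a consistent $x\in[n_X]^\tau$ and the hashes of its subsets, and let $i\notin\tau$. The weights $\wt(x,x_i)$, for $x_i\in[n_X]$, are independent and bounded by $n_Y^{O(1)}$. Let $\bar y\in\bar Y_{\tau\cup\{i\}}$ extend $h(x)$. Give $x_i$ the mass $\nu_i(x_i)=\wt(x,x_i)/(n_X\wt(x))$. The total mass of those $x_i$ with $h(x,x_i)=\bar y$ has expectation $\Pr[\bar y\mid h(x)]$. By Hoeffding's inequality and a union bound, all such totals are within a factor $1\pm o(1)$ of their expectations. Summing out one vertex at a time gives (a).

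For (b), let $|\tau|\le d-2$, take distinct colors $i,i'\notin\tau$, and condition on the hashes of all subsets of the tuples $(x,x_i)$ and $(x,x_{i'})$. The numbers $\wt(x,x_i,x_{i'})/(n_X^2\wt(x))$ are then independent. Their expectations are
\[
\nu_i(x_i)\,\nu_{i'}(x_{i'})\,\frac{\Pr[\bar y,\bar y'\mid h(x)]}{\Pr[\bar y\mid h(x)]\,\Pr[\bar y'\mid h(x)]},\qquad\bar y=h(x,x_i),\quad\bar y'=h(x,x_{i'}).
\]
Keep the vertices of positive mass, and divide each entry by $\sqrt{\nu_i(x_i)\nu_{i'}(x_{i'})}$.

By Lemma~\ref{lem:commute}, $\bar y$ and $\bar y'$ have maximal correlation $o(1)$ given any value of $h(x)$. So the expected matrix is within $o(1)$ of $\sqrt{\nu_i}\sqrt{\nu_{i'}}^{\,\top}$ in operator norm. The entries are independent and bounded by $n_Y^{O(1)}/n_X$. By the matrix Hoeffding inequality and a union bound, all these matrices are within $o(1)$ of their expectations.

Together with (a), this shows that the normalized adjacency matrix of the link of $x$ is within $o(1)$ of that of a complete multipartite graph with $s-|\tau|$ parts of equal mass. Its non-trivial eigenvalues are therefore at most $1/(s-d+1)+o(1)\le\gamma$ in absolute value.
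\end{proof}

It remains to show that the names of the new vertices do not help the prover. For a set $\sigma$ of $d$ colors, let $\val_\sigma(h)$ be the maximum of
\[
\E_{x\in[n_X]^\sigma}\Bigl[\wt(x)\Pr_\tau[\tau\text{ is full, and the label of }x\text{ restricts to the label of }x_\tau]\Bigr]
\]
over all labelings of the tuples on $\sigma$ and on its $k$-subsets $\tau$ by elements of $K$.

\begin{lemma}[Hashing preserves soundness]\label{lem:transfer}
$\E_h\val_\sigma(h)\le\val(Y_\sigma)+o(1)$.
\end{lemma}
\begin{proof}
Given $h$, choose an optimal labeling uniformly at random. For $u\in[n_X]^\sigma$, let $F(u)$ record the hashes and labels of all subsets of $u$. It takes at most $\Gamma=n_Y^{O(1)}$ values. The law of the array $F$ is invariant under permuting $[n_X]$ separately in each color. All entropies below include the randomness of $h$.

Let $x=(n_X,\dots,n_X)$. For integers $n_X/2>u_0>\dots>u_{d-1}>u_d=0$ and $\tau\subseteq\sigma$, let $Z_\tau$ list the values $F(u)$ for which $u$ agrees with $x$ on $\tau$ and has all other coordinates in $[u_{|\tau|}]$. Then $Z_\tau$ determines the hash and the label of $x_\tau$. Order the sets $\tau$ by size. Write $Z_{<\tau}$ for the variables of all earlier sets, and $Z_{\subsetneq\tau}$ for those of the proper subsets of $\tau$.

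Let $\beta$ be a small constant power of $1/n_Y$. We show that the $u_l$ can be chosen so that, for all nonempty $\tau$,
\begin{equation}\label{eq:info}
I(Z_\tau;Z_{<\tau}\mid Z_{\subsetneq\tau})\le\beta,\qquad I(h(x_\tau);Z_{\subsetneq\tau})\le\beta.
\end{equation}

For the first bound, let $l=|\tau|$. Suppose that for each color $i\notin\tau$ we add $x_i$ to the sample sets $[u_0],\dots,[u_{l-1}]$. Then every earlier $Z_{\tau'}$ is determined by the enlarged $Z_{\tau\cap\tau'}$, and $\tau\cap\tau'\subsetneq\tau$. In these colors, move the index $x_i$ to $u_l+1$ and shift the larger indices up by one. This leaves $Z_\tau$ unchanged. So the mutual information is at most the decrease in $H(Z_\tau\mid Z_{\subsetneq\tau})$ when $u_0,\dots,u_{l-1}$ all increase by one.

Choose the gaps $u_{l-1}-u_l$ independently and uniformly from ranges $[N_l]$. The decrease telescopes over this gap, so its expectation is at most $H(Z_\tau)/N_l\le\E[(u_l+1)^d]\log\Gamma/N_l$. Choosing $N_d,N_{d-1},\dots,N_1$ in turn as large powers of $n_Y$ makes the expected sum over all $\tau$ at most $\beta$. Fix a choice that achieves this.

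For the second bound, let $x_\tau$ range over $([n_X]\setminus[u_0])^\tau$. The hashes $h(x_\tau)$ are independent. All the corresponding variables $Z_{\subsetneq\tau}$ together have entropy at most $2^dn_X^{l-1}u_0^d\log\Gamma$. The mutual informations sum to at most this quantity, and by symmetry they are equal. Each is therefore at most $4^du_0^d\log\Gamma/n_X\le\beta$.

Now consider the following process. Sample $Z_\emptyset$. For each nonempty $\tau$ in order, sample a fresh uniform hash $h(x_\tau)$, and then sample $Z_\tau$ from its true law given $h(x_\tau)$ and $Z_{\subsetneq\tau}$ (arbitrarily, if the condition has probability zero). By the chain rule and \eqref{eq:info}, the relative entropy of the true law with respect to this process is at most $2^{d+1}\beta$. Since $\wt\le n_Y^{O(1)}$, Pinsker's inequality shows that the two expected payoffs differ by $o(1)$.

In the process, fix all randomness other than the hashes. The label of $x_\tau$ is then a function of the hashes of the subsets of $x_\tau$. On consistent tuples it is a function of $h(x_\tau)$ alone, so the labels form a strategy for $Y_\sigma$. The hashes are independent and uniform, and weighting by $\wt$ turns their law into $\pi_\sigma$. The payoff is thus at most $\val(Y_\sigma)$.
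\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the parameters of Section~\ref{sec:views}, and then a large constant $D$. Apply Theorem~\ref{thm:outer} with $\eta$ so small that a good assignment to a YES system satisfies all equations in all blocks with probability at least $1-\eps/8$. Build $X$ and $I$. This takes time $2^{\polylog n}$.

Assume the conclusions of Lemma~\ref{lem:hdx}, which give the first claim. An edge of the walk consists of two $k$-subsets of a top face, and they share at least $d/2$ colors. By \eqref{eq:full}, the shared colors fail to be full with probability at most $\min(\eps/4,\delta_0)+o(1)$. When they are full, the constraint holds exactly when the two labels are restrictions of the same element of the top face's orbit.

For a YES system, label each $k$-face $x$ by the honest strategy applied to $h(x)$. Apply Lemma~\ref{lem:complete} to both endpoints of an edge. The violated constraints have weight at most $\eps/4+\eps/8+2\cdot\eps/4+o(1)\le\eps$.

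For a NO system, take any labeling of the $k$-faces. Label each top face by lifting the label of a random $k$-subset of it, whenever that subset is full. This shows that
\[
\val(I)\le\delta_0+o(1)+(1+o(1))\,\E_\sigma\val_\sigma(h).
\]
By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:sound}, the right side has expectation at most $3\delta_0$ for large $D$. By Markov's inequality it exceeds $\delta=20\delta_0$ with probability at most $3/20$. All three claims hold together with probability at least $2/3$.
\end{proof}

\end{document}
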